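# A short proof of global existence for rotational supersonic flow in a divergent duct

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lai's theorem on global non-isentropic rotational supersonic flow in a semi-infinite divergent duct, including the description of the vacuum. The main step is a maximum principle for the derivative of the flow angle with respect to the stream function along Mach lines. The proof covers every adiabatic exponent $\gamma>1$, needs no symmetry of the incoming flow, and gives the exact decay rate of the density along interior streamlines.

## 1. The theorem

Consider steady plane flow of a polytropic gas:
$$
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \operatorname{div}(\rho B\mathbf u)=0. \tag{1}
$$
Here $\mathbf u=(u,v)$, $q=|\mathbf u|$, $p=s\rho^\gamma$, $c^2=\gamma p/\rho$ and $2B=q^2+\kappa c^2$, with $\gamma>1$ and $\kappa=2/(\gamma-1)$.

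The duct is $\Sigma=\{x>0,\ |y|<f(x)\}$. We assume that $f\in C^2[0,\infty)$, $f(0)>0$, $f'(0)=0$, $f''>0$, and that $f'$ has a finite limit $f'_\infty$. Put $\theta_\infty=\arctan f'_\infty$.

Fix a uniform state $(u_0,0,\rho_0,s_0)$ with $u_0>c_0$. When it enters the duct, each wall emits a Prandtl–Meyer simple wave [3, Ch. IV.B]. The two waves first meet at a point $P$ on the axis. We assume "case (i)" of [6, §§1, 3.1]:

**(H)** The two Mach lines from $P$, continued through the simple waves, reach the walls at points of positive density.

The angle through which the uniform state turns when it expands to vacuum is
$$
\Theta_0=\int_0^{c_0}\frac{\kappa\sqrt{q^2-c^2}}{q^2}\,dc\ <\ \frac{\kappa c_0}{u_0},\qquad q^2=u_0^2+\kappa(c_0^2-c^2).
$$

**Theorem.** *Assume (H). Prescribe $C^1$ data at $x=0$ with $v_{in}(\pm f(0))=0$, and suppose that*
$$
\varepsilon=\|(u_{in}-u_0,\ v_{in},\ \rho_{in}-\rho_0,\ s_{in}-s_0)\|_{C^1[-f(0),f(0)]}
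$$
*is sufficiently small. Then there are $X^\pm\in(0,\infty]$ with the following properties. Let $f^\pm$ equal $f$ up to $X^\pm$ and follow the tangent to $f$ at $X^\pm$ afterwards. Let $G=\{x>0,\ -f^-(x)<y<f^+(x)\}$.*

1. *System (1) has a supersonic solution in $G$ with $\rho>0$. It is continuous on $\overline G$ and $C^1$ off finitely many Mach lines. It takes the inlet data, and the velocity is tangent to the curves $y=\pm f^\pm(x)$.*
2. *On these curves $\rho>0$ for $x<X^\pm$ and $\rho=p=0$ for $x\ge X^\pm$. Extended by vacuum, the flow solves (1) weakly in all of $\Sigma$.*
3. *If $\theta_\infty>\Theta_0$, then both $X^\pm$ are finite. In particular, this is so if*
$$\arctan f'_\infty>\frac{2}{\gamma-1}\,\frac{c_{in}(f(0))}{u_{in}(f(0))}.$$
*There are then two vacuum regions adjacent to the walls, separated from the gas by tangent rays.*
4. *If $\psi\in[0,1]$ is the normalized stream function, then $C^{-1}\psi(1-\psi)\le(1+x)\rho\le C$.*

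The constant $C$ and the smallness of $\varepsilon$ depend only on $\gamma$, $f$ and the uniform state.

### Previous work

Chen and Qu [2] solved the problem for uniform incoming flow, and Wang and Xin [10] treated potential flow. For the full Euler system, statements 1 and 2 and the second criterion in statement 3 are the main theorem of Lai [6]. He proves it for even data with $v_{in}=0$ and constant pressure, and remarks that these restrictions can be dropped. Pandey and Raja Sekhar [9] extend his method to general equations of state, which we do not consider.

That method has the following parts:

- transport equations for the vorticity and the entropy gradient;
- a long characteristic decomposition for the sound speed, with twelve lower-order coefficients;
- weighted estimates in two ranges of $c$, made separately for Goursat problems and wall problems;
- convexity of the Mach lines near vacuum, used to exclude interior vacuum, count reflections and find the interface.

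The convexity needs $\kappa>1$, that is, $\gamma<3$. This condition is assumed in [9] and is implicit in the smallness constant in the arXiv version of [6].

### What is new

We estimate the slopes $b^\pm=d\theta/d\psi$ along the two families of Mach lines, where $\theta$ is the flow angle. They satisfy equation (9) below, whose derivation takes a few lines. One maximum principle bounds them in the whole region downstream of the two initial waves.

The rest follows from the resulting monotonicity. The vorticity never appears, no convexity of Mach lines is used, and there is no induction over Goursat and wall problems. We also obtain the range $\gamma\ge3$, the smaller threshold $\Theta_0$, and statement 4.

We keep Lai's idea that the strict rarefaction supplied by (H) absorbs small perturbations. Hu and Li [5] observed that a variable equivalent to $\log p$ simplifies the characteristic decomposition. Equation (9) and the use of weights are analogous to G. Chen's invariant domains in one space dimension [1]. The local theory is classical [4, 7, 8], and the appendix proves the version we use.

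## 2. The problem on a fixed strip

Write $z=x+iy$, $u+iv=qe^{i\theta}$ and $\sin A=c/q$. Let $m$ be the mass flux through the inlet, and define
$$
d\psi=(\rho u\,dy-\rho v\,dx)/m,\qquad h=(p/p_0)^{(\gamma-1)/(2\gamma)},
$$
with $\psi=0$ on the lower wall.

For $C^1$ supersonic flow, (1) is equivalent to the constancy of $s$ and $B$ on streamlines together with
$$
\rho q^2\theta_\sigma+p_n=0,\qquad \rho q^2\theta_n+\cot^2\!A\;p_\sigma=0.
$$
Here $\sigma$ and $n$ denote differentiation along $e^{i\theta}$ and $ie^{i\theta}$. These two equations are equivalent to
$$
d\theta\pm\frac{\cot A}{\rho q^2}\,dp=0\quad\text{along the Mach directions }e^{i(\theta\pm A)}. \tag{2}
$$

### Coefficients

The inlet data determine $s(\psi)$ and $B(\psi)$. Extend these functions to $\mathbb R$, keeping them within $O(\varepsilon)$ of their unperturbed values in $C^1$. Then
$$
\rho=(p_0/s)^{1/\gamma}h^\kappa,\qquad c=c_0(s/s_0)^{1/(2\gamma)}h,\qquad q^2=2B-\kappa c^2
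$$
are known functions of $(h,\psi)$. So are
$$
g=\frac{\kappa\sin A\cos A}{h},\qquad j=\frac m{\rho q},\qquad \mu=j\cot A .
$$

Fix $h_1>1$ so close to $1$ that, for small $\varepsilon$, both $q$ and $\cos A$ are bounded away from zero on $0<h\le h_1$. We have $g=\kappa(c/h)\cos A/q$ and $\mu=m\cos A/(\rho c)$. Hence, uniformly in this range,
$$
C^{-1}\le g\le C,\qquad \alpha:=\frac{g_\psi}{2g}=O(\varepsilon),\qquad \beta:=\frac{\mu_\psi}{\mu}=O(\varepsilon). \tag{3}
$$
From $h\,\partial_h(\log\rho,\log c,\log q)=(\kappa,1,-\kappa\sin^2A)$ we get
$$
j_h=-\mu g,\qquad K:=\frac{jg-\mu_h}{2\mu g}=\frac{\gamma+1}{4\sin A\cos^3A}>1. \tag{4}
$$

### Characteristic coordinates

Let $S=\{(t,r):t\ge0,\ 0\le r\le1\}$ and $\partial_\pm=\partial_t\pm\partial_r$. **Subscripts $\pm$ always denote these derivatives.** We seek a parametrization of the flow by part of $S$ in which $\partial_\pm$ point along the Mach lines. By (2) and the definition of $\psi$, the equations are
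$$
\theta_\pm=\mp g\,h_\pm,\qquad z_\pm=e^{i\theta}(ij\pm\mu)\,\psi_\pm . \tag{5}
$$

We first drop $y$. The unknown $U=(h,\theta,x,\psi)$ takes values in $\mathcal O=\{0<h<h_1,\ |\theta|<\pi/2\}\subset\mathbb R^4$ and solves
$$
\begin{cases}
\theta_\pm=\mp g h_\pm,\quad x_\pm=(\pm\mu\cos\theta-j\sin\theta)\psi_\pm,\\
U=(h_{in}(r),\theta_{in}(r),0,r)&\text{on }t=0,\\
\psi=0,\quad\theta=-\arctan f'(x)&\text{on }r=0,\\
\psi=1,\quad\theta=\arctan f'(x)&\text{on }r=1.
\end{cases}\tag{P}
$$
Here the inlet data are written as functions of $\psi$.

The lines $t\pm r\in\mathbb Z$ cut $S$ into closed triangles and squares, which we call *cells*. A *solution* is continuous, and $C^1$ on the part of each cell in its domain. Thus $U_\pm$ can jump only across the lines $t\pm r\in\mathbb Z$. On these lines, statements about derivatives refer to both one-sided values.

The *past* of $Q=(t_0,r_0)$ is $J(Q)=\{(t,r)\in S:t\le t_0-|r-r_0|\}$. A *past set* is a set that contains the past of each of its points.

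### The unperturbed flow near the inlet

The past set $S_0=\{t\le\max(r,1-r)\}$ consists of three triangular cells. Its downstream boundary consists of the segments
$$
\Gamma^+=\{t=r\ge\tfrac12\},\qquad \Gamma^-=\{t=1-r\ge\tfrac12\}.
$$

By (H), the uniform state and the two simple waves, cut off at the Mach lines from $P$, give a solution $\bar U$ of (P) on $S_0$ for $\varepsilon=0$. To see this, label the Mach lines leaving an inlet point by $t\mp r=\mp\psi$. Label a Mach line leaving a wall by requiring $r=0$ or $r=1$ at its foot, where the arriving line is already labelled. On each of the three closed pieces, the Mach directions are $C^1$ and transversal to each other, to the inlet and to the walls. So $(t,r)$ are $C^1$ coordinates on each piece, and $\bar\psi_+>0>\bar\psi_-$.

In the lower wave $\bar\theta$ is a function of $t-r$, with negative derivative because $f''>0$. The upper wave is symmetric. Therefore
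$$
\bar\theta_\pm/\bar\psi_\pm>0\quad\text{on the closed segment }\Gamma^\pm. \tag{6}
$$

**Lemma 1 (local theory).**

(a) *There is a largest relatively open past set $\Omega\supset\{t=0\}$ on which (P) has a solution, and this solution is unique. The mixed derivative $U_{+-}=\partial_-U_+=\partial_+U_-$ exists and is continuous on each cell.*

(b) *Let $Q\in S$. Suppose that on $J(Q)\cap\Omega$ the solution stays in a compact subset of $\mathcal O$ and has uniformly bounded variation along characteristic segments. Then $Q\in\Omega$.*

(c) *For small $\varepsilon$ we have $S_0\subset\Omega$. As $\varepsilon\to0$, $U\to\bar U$ in $C^1$ on each cell of $S_0$.*

The proof is in the appendix.

## 3. The basic identity

**Lemma 2.** *On $\Omega$,*
$$
\theta_{+-}=\alpha(\theta_-\psi_++\theta_+\psi_-), \tag{7}
$$
$$
\psi_{+-}=K(\theta_-\psi_+-\theta_+\psi_-)-\beta\psi_+\psi_- . \tag{8}
$$
*There is a function $y$ with $y(0,0)=-f(0)$ such that $z=x+iy$ satisfies (5).*

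*Proof.* Differentiate $\theta_\pm=\mp gh_\pm$ by $\partial_\mp$ and add. This gives
$$
2\theta_{+-}=g_+h_--g_-h_+=g_\psi(\psi_+h_--\psi_-h_+),
$$
which is (7).

Next put $Z^\pm=e^{i\theta}(ij\pm\mu)\psi_\pm$. Then $\partial_-Z^+-\partial_+Z^-=e^{i\theta}(E_1+iE_2)$, where
$$
\begin{aligned}
E_1&=2\mu\psi_{+-}+(\mu_--j\theta_-)\psi_++(\mu_++j\theta_+)\psi_-,\\
E_2&=(j_-+\mu\theta_-)\psi_+-(j_+-\mu\theta_+)\psi_- .
\end{aligned}
$$
By (4) and $h_\pm=\mp\theta_\pm/g$,
$$
j_\pm\mp\mu\theta_\pm=j_\psi\psi_\pm,\qquad \mu_\pm\pm j\theta_\pm=\mu(\pm2K\theta_\pm+\beta\psi_\pm).
$$
The first relation gives $E_2=0$. Since $\operatorname{Re}Z^\pm=x_\pm$, it follows that $E_1\cos\theta=0$, so $E_1=0$. By the second relation, this is (8).

Finally, $\partial_-Z^+=\partial_+Z^-$ and $\Omega$ is simply connected, so $z$ exists. ∎

Where $\psi_+>0>\psi_-$, define
$$
b^\pm=\theta_\pm/\psi_\pm,\qquad D^\pm=|\psi_\pm|^{-1}\partial_\pm .
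$$
Then $D^\pm\psi=\pm1$, $D^\pm\theta=\pm b^\pm$ and $D^\pm h=-b^\pm/g$. The quotient rule gives $D^\mp b^\pm=\mp(\theta_{+-}-b^\pm\psi_{+-})/(\psi_+\psi_-)$. By Lemma 2,
$$
\boxed{\,D^\mp b^\pm=(Kb^\pm\mp\alpha)(b^\mp-b^\pm)\mp(2\alpha+\beta)\,b^\pm.\,} \tag{9}
$$

On either wall $\psi_+=-\psi_-$, so $x_t=\mu\cos\theta\,\psi_+$ and $2\theta_t=(b^+-b^-)\psi_+$. Since $f''>0$, the wall conditions give
$$
b^+>b^-\ \text{ on }r=1,\qquad b^->b^+\ \text{ on }r=0. \tag{10}
$$

## 4. The maximum principle

Let $\Omega'=\Omega\cap\{t\ge\max(r,1-r)\}$ be the part of $\Omega$ downstream of $\Gamma^\pm$. In $\Omega'$, derivatives on $\Gamma^\pm$ are taken from the downstream side.

By Lemma 1(c) and (6), there are constants $\delta,M>0$ such that, for all small $\varepsilon$,
$$
\psi_+>0>\psi_-\ \text{ and }\ |\theta|<\theta_\infty\ \text{ on }S_0,\qquad \delta e^h<b^\pm<Me^{-h}\ \text{ on }\Gamma^\pm. \tag{11}
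$$
Using (3), fix $\lambda\in(0,\frac12]$ with $\lambda\le1/g$, and enlarge $M$ so that $\lambda M>2e^{h_1}$. Then take $\varepsilon$ so small that
$$
|\alpha|\le\delta/2,\qquad |2\alpha+\beta|\le\min(1,\lambda\delta/2).
$$

**Lemma 3.** *Throughout $\Omega'$,*
$$
\pm\psi_\pm>0\quad\text{and}\quad b^\pm>\delta e^h, \tag{12}
$$
$$
\psi(1-\psi)\,b^\pm<Me^{-h}. \tag{13}
$$

*Proof of (12).* Suppose (12) fails at some point. In the past of that point, choose a point $Q\in\Omega'$ of failure with least $t$. The two signs are treated alike, so suppose the failure is for the upper sign. By (11), $Q\notin\Gamma^+$, unless $Q=(1,1)$ and the value is taken along the wall.

If $Q$ is on the upper wall, then $\psi_+=-\psi_-$ and (10) show that (12) also fails at $Q$ for the lower sign. The $\partial_+$ line arrives at $Q$ through $\Omega'$, so in this case we exchange the roles of the signs. We may therefore assume that a short $\partial_-$ segment in $\Omega'$ ends at $Q$. On it, (12) holds for both signs before $Q$.

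On this segment $-K\theta_+\psi_-\ge0$. So (8) gives $\partial_-\psi_+\ge-C_Q\psi_+$ for some finite $C_Q$, and $\psi_+(Q)>0$. The failure must therefore be that $b^+=\delta e^h$ at $Q$.

Put $k=K-\alpha/b^+$. On the segment $k$ is bounded and $k\ge\frac12$. By (9),
$$
\begin{aligned}
D^-\log(e^{-h}b^+)&=k(b^--b^+)+b^-/g-(2\alpha+\beta)\\
&\ge k(\delta e^h-b^+)+\lambda\delta/2 .
\end{aligned}
$$
The right side is positive near $Q$. So $e^{-h}b^+$ cannot reach $\delta$ from above, a contradiction.

*Proof of (13).* We now know that $\psi_+>0>\psi_-$ on $\Omega$. Following characteristics backward shows that $0<\psi<1$ off the walls. Put $\omega=\psi(1-\psi)$.

Take a first point of failure $Q$ as before, say for the upper sign. It lies neither on a wall nor on $\Gamma^+$, so a $\partial_-$ segment in $\Omega'$ ends at $Q$. The limits at $Q$ along this segment satisfy $\omega e^hb^+=M$ and $b^-\le b^+$. Hence, at $Q$,
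$$
\begin{aligned}
D^-\log(\omega e^hb^+)&=-k(b^+-b^-)-\frac{b^-}g-(2\alpha+\beta)-\frac{1-2\psi}{\omega}\\
&\le-\lambda b^++\frac2\omega=\frac{2-\lambda Me^{-h}}{\omega}<0 .
\end{aligned}
$$
So $\omega e^hb^+$ cannot reach $M$ from below. ∎

By (12), $h$ decreases along both characteristic families in $\Omega'$, while $\theta$ increases along $\partial_+$ and decreases along $\partial_-$. Following characteristics back to a wall or to $S_0$, we obtain
$$
h\le\max_{S_0}h<h_1,\qquad |\theta|<\theta_\infty<\pi/2\qquad\text{on }\Omega. \tag{14}
$$

**Lemma 4.** *The set $\Omega$ is bounded, so it meets only finitely many cells. For every $\eta>0$, the set $\{Q\in\Omega:h(Q)\ge\eta\}$ is compact.*

*Proof.* From $Q\in\Omega$, follow a characteristic backward, reflecting it at the walls. It crosses the strip at least $t(Q)-3$ times within $\{t\ge1\}$. Since $\theta$ increases along the upper wall and decreases along the lower wall, each crossing changes $\theta$ by at least $\theta(1,1)-\theta(1,0)>0$. But on this part of the path $|d\theta|=g\,|dh|$ and $h$ is monotone, so the total variation of $\theta$ is at most $h_1/\lambda$. Hence $t(Q)$ is bounded.

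For the second claim we may assume $\eta\le\min_{S_0}h$. Let $Q_n\in\Omega$ tend to $Q\in S$, with $h(Q_n)\ge\eta$. By monotonicity $h\ge\eta$ on each $J(Q_n)$, and so by continuity on $J(Q)\cap\Omega$. On that set $|x_\pm|\le C_\eta|\psi_\pm|$.

The functions $h,\theta,\psi$ are bounded, and monotone along characteristic segments in $\Omega'$. Hence $U$ has uniformly bounded variation along characteristic segments in $J(Q)\cap\Omega$. In particular $x$ is bounded there. Now (14) and Lemma 1(b) give $Q\in\Omega$. ∎

## 5. Proof of the theorem

### Streamlines

Since $\psi_r>|\psi_t|$, the level sets of $\psi$ are locally graphs $r=r(t)$ with $|r'|<1$. Each such curve continues backward to $t=0$, where $\psi=r$. So each level set is a single curve starting at the inlet. Continued forward, it leaves every compact subset of $\Omega$. By Lemma 4, $h\to0$ along it, and hence $j\to\infty$.

The tangent field $T=\frac12(D^++D^-)$ satisfies
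$$
Tz=\mu e^{i\theta},\qquad T\theta=\frac{b^+-b^-}2,\qquad Th=-\frac{b^++b^-}{2g}.
$$
Thus $x$ increases strictly along each streamline. By (4), (14) and Lemma 3, along streamlines in $\Omega'$,
$$
|d\theta|\le-g\,dh,\qquad \delta\le\frac{dj}{dx}=\frac{b^++b^-}{2\cos\theta}\le\frac{M}{\psi(1-\psi)\cos\theta_\infty}. \tag{15}
$$

Since $j\to\infty$, the last inequality forces $x\to\infty$ on every streamline with $0<\psi<1$. Integrating the bounds on $dj/dx$ gives statement 4, because $\rho=m/(jq)$ and $q$ lies between positive constants.

Let $X^-$ and $X^+$ be the suprema of $x$ on the streamlines $\psi=0$ and $\psi=1$. Since $\psi_r>0$ and $Tx>0$, the map $(x,\psi)$ is a locally bi-Lipschitz homeomorphism of $\Omega$ onto the half-strip $[0,\infty)\times[0,1]$ with the rays
$$
\{x\ge X^-,\ \psi=0\}\quad\text{and}\quad\{x\ge X^+,\ \psi=1\}
$$
removed. We use $(x,\psi)$ as coordinates from now on. By (5),
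$$
y_x=\tan\theta,\qquad y_\psi=j/\cos\theta=m/(\rho u)>0. \tag{16}
$$
At $x=0$, the second equation shows that $y$ runs from $-f(0)$ to $f(0)$ and that the inlet data are attained. The first equation then gives $y(x,0)=-f(x)$ for $x<X^-$ and $y(x,1)=f(x)$ for $x<X^+$.

### The vacuum boundary

Suppose $X^-<\infty$, and take $a<X^-$ close to $X^-$. For small $\psi$ and all $x\ge a$ in the domain, (15) gives
$$
h(x,\psi)\le h(a,\psi),\qquad |\theta(x,\psi)-\theta(a,\psi)|\le h(a,\psi)/\lambda .
$$
Let $\psi\to0$ and then $a\to X^-$, so that $h(a,0)\to0$. It follows that $h$ and $\theta$ extend continuously to the removed ray, with the values $0$ and $-\arctan f'(X^-)$. Integrating $y_x=\tan\theta$ from $x=a$ shows that $y$ extends continuously as well, with the value $-f^-(x)$. The upper wall is treated in the same way.

By (16), the map $(x,\psi)\mapsto(x,y)$ is now a homeomorphism of the closed half-strip onto $\overline G$. So the flow is a continuous function on $\overline G$, and its density vanishes exactly on the tangent rays.

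In $G$ the flow is supersonic, and $C^1$ off the images of the finitely many cell edges. Off these curves, $s$ and $B$ are constant on streamlines and (2) holds, so (1) holds. Extend the fluxes in (1) by zero to the vacuum regions. They are continuous across the Mach lines and across the tangent rays, so (1) holds weakly in $\Sigma$. This proves statements 1 and 2.

### The vacuum criterion

Suppose $X^-=\infty$. Then $\theta\to-\theta_\infty$ along the lower wall. Let $W$ be the wall endpoint of $\Gamma^-$. By (15),
$$
\theta_\infty\le|\theta(W)|+\int_0^{h(W)}g(h,0)\,dh. \tag{17}
$$
For $\varepsilon=0$ we have $g=\bar g(h)$. Integrating $\bar\theta_-=\bar g\bar h_-$ along $\Gamma^-$ gives $|\bar\theta(W)|=\int_{\bar h(W)}^1\bar g\,dh$. By Lemma 1(c), the right side of (17) therefore tends to $\int_0^1\bar g\,dh=\Theta_0$ as $\varepsilon\to0$.

Hence, if $\theta_\infty>\Theta_0$ and $\varepsilon$ is small, $X^-$ is finite. The same holds for $X^+$. Finally, $\Theta_0<\kappa c_0/u_0$ implies $\Theta_0<\kappa c_{in}(f(0))/u_{in}(f(0))$ for small $\varepsilon$. This proves statement 3 and completes the proof. ∎

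## Appendix. Proof of Lemma 1

We use Lewy's reduction to a semilinear system [7]. Its coefficients are only continuous, so existence is proved by compactness, as in [4].

Extend $f$ to a $C^2$ function on $\mathbb R$. Write (P) as $L^\pm(U)U_\pm=0$, with $\Phi(U)=0$ on the wall under consideration. Here
$$
L^\pm dU=\big(d\theta\pm g\,dh,\ \ dx+(j\sin\theta\mp\mu\cos\theta)\,d\psi\big),
$$
and $\Phi=(\psi,\ \theta+\arctan f'(x))$ or $(\psi-1,\ \theta-\arctan f'(x))$. These functions are $C^1$ on $\mathcal O$. Since $g>0$ and $\mu\cos\theta>0$, any two of $L^+$, $L^-$, $D\Phi$ together form an invertible $4\times4$ matrix.

**Semilinear form.** Differentiation gives $L^\pm U_{+-}=-(\partial_\mp L^\pm)U_\pm$. This holds in $H^{-1}_{loc}$, because $L^\pm(U)$ is locally Lipschitz. On a wall we solve $D\Phi\,(U_++U_-)=0$ together with $L^-U_-=0$ (if $r=0$) or $L^+U_+=0$ (if $r=1$). We obtain
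$$
\begin{gathered}
U_{+-}=F(U)[U_+,U_-],\\
U_-=R^0(U)U_+\ \text{ on }r=0,\qquad U_+=R^1(U)U_-\ \text{ on }r=1.
\end{gathered}\tag{18}
$$
Here $F(U)$ is bilinear, and $F,R^0,R^1$ are continuous in $U$. This proves the assertion about $U_{+-}$.

Conversely, (18) makes $L^\pm U_\pm$ constant along $\partial_\mp$ lines, and zero where such a line leaves a wall. It also makes $\Phi(U)$ constant along each wall. So (18) implies (P), provided the Cauchy data satisfy $L^\pm U_\pm=0$, and $\Phi=0$ at the corners. At the inlet we define $U_t$ by the first condition. The second holds because $v_{in}(\pm f(0))=0$.

**Local existence.** Take as Cauchy data either the inlet data or the trace of a solution on an interval of $\{t=t_0\}$. Let $\Delta$ be the domain of determinacy of that interval, cut off at $t_0+\tau$. Consider the closed convex set of continuous functions $V$ on $\Delta$ that take the data at $t_0$ and stay within a fixed small distance of them.

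Replace $F(U),R^i(U)$ in (18) by $F(V),R^i(V)$ and integrate along characteristics, with at most one reflection. This gives Volterra equations for $(U_+,U_-)$ with a quadratic nonlinearity. For small $\tau$ they are solved by contraction among cellwise continuous functions. No new jump arises at a corner with $t_0>0$, since there the data already satisfy the wall relation. As $\partial_-U_+=\partial_+U_-$, the pair determines $U$.

For small $\tau$, the map $V\mapsto U$ is continuous, preserves the convex set, and has uniformly Lipschitz image. Schauder's theorem gives a solution. The time $\tau$ depends only on a compact subset of $\mathcal O$ containing the data and on a bound for their derivatives.

**Comparison, and proof of (a).** Let $U$ solve (P). Let $\tilde U$ solve either the same problem (put $\varepsilon'=0$) or the unperturbed one (put $\varepsilon'=\varepsilon$), with matrices $\tilde L^\pm$. Set $w^\pm=\tilde L^\pm(\tilde U)(U-\tilde U)$. On a compact past set,
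$$
\begin{aligned}
\partial_\pm w^\pm&=\big(\partial_\pm\tilde L^\pm(\tilde U)\big)(U-\tilde U)+\big(\tilde L^\pm(\tilde U)-L^\pm(U)\big)U_\pm\\
&=O(|U-\tilde U|+\varepsilon').
\end{aligned}
$$
Also $|U-\tilde U|\le C(|w^+|+|w^-|)$. On a wall either $w^\pm$ alone controls $U-\tilde U$. Indeed $\psi=\tilde\psi$ there, so $w^\pm$ controls first $x-\tilde x$, then $\theta-\tilde\theta$ by the wall condition, and then $h-\tilde h$.

Gronwall's inequality along reflected characteristics now gives
$$
|U-\tilde U|\le C\varepsilon'. \tag{19}
$$
Here $C$ depends only on the time interval, a compact subset of $\mathcal O$ containing both solutions, and bounds for their derivatives. Taking $\varepsilon'=0$ gives uniqueness, from any initial time. So the solutions on open past sets glue to a largest one.

**Proof of (b).** Suppose $Q\notin\Omega$. Replacing $Q$ by a point of $J(Q)\setminus\Omega$ with least $t$, we may assume $J(Q)\setminus\{Q\}\subset\Omega$. On this set (18) gives $|\partial_\mp U_\pm|\le C|U_\mp|\,|U_\pm|$. The integral of $|U_\mp|$ along a $\partial_\mp$ segment is the variation of $U$ there, which is bounded by hypothesis.

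The number of reflections is bounded, so Gronwall's inequality bounds all one-sided values of $U_\pm$ on $J(Q)\setminus\{Q\}$. Apply local existence at a time just before $t(Q)$, on an interval slightly larger than the section of $J(Q)$. This extends the solution to a neighbourhood of $Q$, a contradiction.

**Proof of (c).** Fix a compact neighbourhood $\mathcal O'\subset\mathcal O$ of $\bar U(S_0)$. Suppose that on $S_0\cap\{t\le\tau\}$ the solution exists, takes values in $\mathcal O'$, and satisfies $|\nabla U-\nabla\bar U|\le1$. For small $\varepsilon$ this is true at $\tau=0$.

By (19), $U-\bar U=O(\varepsilon)$ on this set. Hence the coefficients $F(U),R^i(U)$ converge uniformly to those of $\bar U$ as $\varepsilon\to0$. Subtract the two systems (18) and apply Gronwall's inequality. This gives $\nabla U-\nabla\bar U\to0$ uniformly, at a rate independent of $\tau$.

For small $\varepsilon$ the assumed bounds are therefore strictly improved. By (b) and continuity they hold up to $\tau=1$. ∎

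## References

1. G. Chen, *Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations*, Indiana Univ. Math. J. 66 (2017); arXiv:1508.04337.
2. S. Chen and A. Qu, *Interaction of rarefaction waves and vacuum in a convex duct*, Arch. Ration. Mech. Anal. 213 (2014), 423–446.
3. R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, 1948.
4. P. Hartman and A. Wintner, *On hyperbolic partial differential equations*, Amer. J. Math. 74 (1952), 834–864.
5. Y. Hu and J. Li, *Sonic-supersonic solutions for the two-dimensional steady full Euler equations*, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1909.10156.
6. G. Lai, *Global non-isentropic rotational supersonic flows in a semi-infinite divergent duct*, SIAM J. Math. Anal. 52 (2020), 5121–5154; arXiv:1907.05221.
7. H. Lewy, *Über das Anfangswertproblem einer hyperbolischen nichtlinearen partiellen Differentialgleichung zweiter Ordnung mit zwei unabhängigen Veränderlichen*, Math. Ann. 98 (1928), 179–191.
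8. T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke Univ. Math. Series V, 1985.
9. A. Pandey and T. Raja Sekhar, *Global structure of two-dimensional rotational supersonic flows in a diverging duct*, arXiv:2612.06979 (2026).
10. C. Wang and Z. Xin, *Global smooth supersonic flows in infinite expanding nozzles*, SIAM J. Math. Anal. 47 (2015); arXiv:1410.3937.
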